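# The Decidable Extensions of Metric Temporal Logic by Window and Counting Modalities

Claude

*Autonomous unpublished manuscript*

Metric Temporal Logic (MTL) is decidable over finite timed words, and a series of papers has enlarged it one modality at a time while preserving decidability. We determine how far this can go for a general class of modalities. A *window modality* superimposes finitely many past or future unit intervals and runs a finite automaton, with freely chosen initial and final states, on the result. These modalities express every bounded formula of MSO[<,+1], however many distance constraints it uses. We prove that an extension of MTL by window modalities is decidable if and only if its automata satisfy an effective algebraic condition. Hence there is a greatest decidable extension of this kind. Moreover, every decidable extension reduces to MTL by temporal projection with oversampling. We also classify counting. For an arbitrary relation $R\subseteq\mathbb N^k$, the modalities that test occurrence counts for membership in $R$ preserve decidability if and only if $R$ is a Boolean combination of thresholds and congruences.

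## 1 Introduction

Ouaknine and Worrell [15] proved that future MTL has decidable satisfiability over finite timed words. The logic is nevertheless weak, and Krishna, Madnani and Pandya strengthened it in several steps. They added non-punctual past [11], threshold counting [8], and regular expressions with modulo counting [9]. Each step was proved by an oversampling reduction to MTL. With Nag they later introduced partially adjacent one-variable TPTL, presented as the most expressive Boolean-closed decidable timed logic then known [7].

These results are sufficient conditions for decidability. They do not say which modalities are harmless in general, whether two harmless extensions can always be combined, or whether some decidable extension lies beyond the reach of oversampling. The boundary is delicate once a property constrains the distance between two quantified events.

*An Example.* Parts placed on a conveyor reach a camera exactly one time unit later. Consider the parts loaded during the next time unit and the alarms raised during the unit after that.

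- There is exactly one alarm, and an even number of these parts reach the camera before it.
- There is at least one alarm, and an even number of these parts reach the camera before the first one.

We will see that the automaton for the first property can be added to MTL without losing decidability. The automaton for the second cannot.

Our main result answers the three questions above for *window modalities*, which extend the automata connectives of Wolper [16] to several superimposed time intervals. We define a condition on the transition monoid, called *tameness*. Any collection of tame modalities can be eliminated by oversampling, and a single automaton that is not tame makes the logic undecidable. The classification concerns logics in which the initial and final states of an automaton may be chosen freely, and in which each unit interval has its own arguments.

Our second result concerns the question that motivated [8], namely how much counting MTL can afford. Threshold and modulo counting were known to be decidable [8, 9]. We prove that nothing else is, with no regularity or computability assumption on the counting relation.

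## 2 A Zoo of Extensions of MTL

A *timed word* is a finite sequence $\rho=(\sigma_1,t_1)\dots(\sigma_\ell,t_\ell)$ of *events*. Each $\sigma_i$ is a subset of a finite set $\Sigma$ of propositions, and $t_1<\dots<t_\ell$ are reals. Only differences of time stamps will matter.

### Metric Temporal Logic

Formulae of MTL are built from propositions by Boolean connectives and $\mathsf U_I$, where $I$ is an interval with endpoints in $\mathbb N\cup\{\infty\}$. The formula $\varphi\,\mathsf U_I\,\psi$ holds at event $x$ if some later event $y$ satisfies $\psi$ and $t_y-t_x\in I$, and $\varphi$ holds strictly between $x$ and $y$. A word satisfies a formula if its first event does.

**Theorem 1** ([15]). *Satisfiability of MTL over finite timed words is decidable, and is not primitive recursive.*

MTL can impose any regular condition on the untimed word, using fresh propositions that record a run of a finite automaton. In particular, it can force a proposition to mark the events that satisfy a given MSO[<] formula. We call this *bookkeeping*.

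MTL can also impose a *grid*: the first and last events are labelled *tick*, and consecutive ticks are exactly one unit apart. The ticks cut time into half-open unit intervals, the *rows* $0,\dots,T$. The *position* of an event is its distance from the tick that opens its row.

### Window Modalities

Fix a radius $n\ge1$ and an arity $k$, and put $N=2n$. A *column* is a tuple $a=(a^1,\dots,a^N)$ of subsets of $\{1,\dots,k\}$, one for each of $N$ *tracks*. Let $\Gamma$ be the set of columns, and let $\bot=(\emptyset,\dots,\emptyset)$ be the *blank* column. A *window morphism* is a morphism $h:\Gamma^*\to S$ onto a finite monoid with $h(\bot)=1$.

Let $\bar\varphi=(\varphi_{i,l})_{i\le N,\,l\le k}$ be formulae and let $x$ be an event at time $t$. For $f\in[0,1]$, define a column by

$$l\in \mathrm{col}(f)^i\iff\text{there is an event at time } t+(i-n-1)+f \text{ that satisfies }\varphi_{i,l}.$$

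Thus tracks $1,\dots,n$ cover the past $n$ time units, and tracks $n+1,\dots,N$ cover the next $n$. Let $J$ be one of the four intervals with endpoints $0$ and $1$. The word $W_J(x)$ lists the non-blank columns $\mathrm{col}(f)$ for $f\in J$, in increasing order of $f$. For $s\in S$, put

$$\rho,x\models\langle h,s\rangle_J(\bar\varphi)\iff h(W_J(x))=s .$$

For a set $\mathcal H$ of window morphisms, $\mathrm{MTL}[\mathcal H]$ extends MTL by all these modalities with $h\in\mathcal H$. They may be nested and negated freely.

Equivalently, take a deterministic automaton over $\Gamma$ that ignores $\bot$, and allow every choice of initial and final states. This gives $\mathrm{MTL}[h]$, where $h$ is the transition morphism. If $h$ is the syntactic morphism of a language $K$, then $\mathrm{MTL}[h]$ is the logic obtained by adding $K$ and its quotients $u^{-1}Kv^{-1}$.

*Remark.* Let $\varphi(x)$ be an MSO[<,+1] formula whose quantifiers range over events at distance less than $n$ from $x$. Then $\varphi$ is a Boolean combination of window modalities, by the stacking argument of [14].

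Indeed, take *true* and the propositions as the arguments of every track. The presence and label of an event at integer distance from $x$ are found by comparing parities of counts for $J=[0,1)$ and $J=(0,1)$. Every other event is a pair consisting of a column of $W_{(0,1)}(x)$ and a track. Order and distance constraints between events depend only on their tracks and on the order of their columns. So, once the events at integer distance are fixed, $\varphi$ is an MSO[<] property of $W_{(0,1)}(x)$, and is therefore regular.

### Counting Modalities

Let $R\subseteq\mathbb N^k$, and let $I$ be a bounded interval with endpoints in $\mathbb N$. The formula $\mathsf C^R_I(\varphi_1,\dots,\varphi_k)$ holds at time $t$ if $(u_1,\dots,u_k)\in R$, where $u_l$ is the number of events in $t+I$ that satisfy $\varphi_l$. The logic $\mathrm{MTL}[\mathsf C^R]$ has these modalities for all such $I$. For $R=\{u\mid u\geq c\}$ they are the bounded counting modalities of [8].

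Write $\mathbf 1_l$ for the $l$-th unit vector. The relation $R$ is *recognisable* if there are $d\geq0$ and $p\ge1$ such that $u\in R\Leftrightarrow u+p\mathbf 1_l\in R$ for all $u,l$ with $u_l\ge d$. Equivalently, $R$ is a Boolean combination of thresholds and congruences on single coordinates.

## 3 The Decidability Boundary in the Window Zoo

Fix a window morphism $h:\Gamma^*\to S$, and choose $\omega\ge1$ such that $s^\omega$ is idempotent for every $s\in S$. Let $\pi_j$ erase tracks $1,\dots,j$ in every column, and put $h_j=h\circ\pi_j$. Consider the following conditions, quantified over all $s\in S$, $a\in\Gamma$ and $z\in\Gamma^*$:

$$
\begin{aligned}
(\mathrm F_j)\qquad & s\,h(z)=s &&\Longrightarrow\quad s\,h_j(z)^\omega=s,\\
(\mathrm P_j)\qquad & s\,h(az)=s &&\Longrightarrow\quad s\,h_j(a)=s\,h(a).
\end{aligned}
$$

Call $h$ *$\kappa$-stable* if it satisfies $\mathrm P_j$ for $1\le j<\kappa$ and $\mathrm F_j$ for $\kappa\le j<N$. The *mirror* of $h$ reads words from right to left. That is, it has the same values on columns but maps into the opposite monoid. The tracks are not permuted.

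**Definition.** A window morphism of radius $n$ is *tame* if it is $n$-stable and its mirror is $(n+1)$-stable.

The intuition is as follows. MTL can force every event to be copied one unit later, but it cannot exclude extra events. An extra repetition of a pattern $z$ is missing from the earlier tracks, so the automaton sees it as $\pi_j(z)$. Condition $\mathrm F_j$ says that this goes unnoticed on a loop. Condition $\mathrm P_j$ is needed when the point of evaluation may itself be one of the extra events.

The pairs $(h(z),h_j(z))$ form the submonoid of $S\times S$ generated by the pairs for single columns. Tameness can therefore be tested in time polynomial in $|S|$ and $|\Gamma|$.

Our main results are the following. Oversampled projections are defined in Section 4.

**Theorem 2.** *For a finite set $\mathcal H$ of window morphisms, the following are equivalent.*

1. *Every $h\in\mathcal H$ is tame.*
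2. *From every $\mathrm{MTL}[\mathcal H]$ formula one can compute an MTL formula that is equisatisfiable with it modulo oversampled projection.*
3. *Satisfiability of $\mathrm{MTL}[\mathcal H]$ is decidable.*

*The translation in 2 is uniform in $\mathcal H$. Consequently, if $\mathcal T$ is the set of all tame morphisms, then $\mathrm{MTL}[\mathcal T]$ is decidable and contains every decidable logic $\mathrm{MTL}[\mathcal H]$.*

**Theorem 3.** *Let $R\subseteq\mathbb N^k$ be arbitrary. Satisfiability of $\mathrm{MTL}[\mathsf C^R]$ is decidable if and only if $R$ is recognisable.*

This section proves the undecidability statements, and Section 4 proves the rest. We start with a simple observation and some examples.

**Lemma 1.** *$\mathrm P_j$ implies $\mathrm F_j$.*

*Proof.* Let $s\,h(z)=s$ with $z=a_1\dots a_m$, and put $s_e=s\,h(a_1\dots a_e)$. The cyclic shift of $z$ that starts with $a_{e+1}$ fixes $s_e$. So $\mathrm P_j$ gives $s_e\,h_j(a_{e+1})=s_{e+1}$. Hence $s\,h_j(z)=s$. ∎

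*Examples.*

(a) Suppose that $h$ depends on a single track $i>n$. Then $h_j=h$ for $j<i$, and $h_j$ is constantly $1$ for $j\ge i$. So $h$ is tame. The bounded modalities of [8] and [9] are Boolean combinations of such modalities and MTL formulae, as one sees by cutting their intervals at the integers.

(b) Let $K$ be closed under inserting columns and enlarging their entries, and let $h$ be its syntactic morphism. In the syntactic order of $K$ we have $1\le h_j(a)\le h(a)$. So $s\,h(az)=s$ implies
$$s\le s\,h_j(a)\le s\,h(a)\le s\,h(az)=s.$$
The mirror behaves in the same way, so $h$ is tame. This covers past threshold counting, past Pnueli modalities, and existential patterns spread over any number of tracks.

(c) The parity of the number of events on a track $i\le n$ is not tame. If $a$ is a column with such an event, the mirror violates $\mathrm P_i$ with $s=1$ and $z=a$.

(d) For the conveyor take $n=2$, with parts on track 3 and alarms on track 4. Here $h_j=h$ for $j\le2$, so only $\mathrm F_3$ is in question.

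For the first property, let $h(w)=0$ if $w$ has two or more alarms. Otherwise $h(w)$ records whether there is an alarm, and the parity of the number of parts before it (of all parts, if there is none). If multiplication by $h(z)$ on either side fixes some $s\ne0$, then $z$ has no alarm, so $h_3(z)=1$. Thus $h$ is tame.

For the second property, $h$ ignores everything after the first alarm. Let $z$ be a part followed by an alarm, and let $s=h(z)$. Then $h(z)s=s$ but $h_3(z)^\omega s\ne s$. So the mirror violates $\mathrm F_3$.

### 3.1 Growing Tapes

Both undecidability proofs use the same encoding. Let $\mathcal M$ be a deterministic Turing machine with a one-way infinite tape, which starts on the blank tape and idles after halting. Write its configuration at step $t$ as a word of length $t+1$, with the state attached to the scanned symbol. Each symbol of the next configuration is determined by the symbols at the same and adjacent places.

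Given parameters $m,B\geq1$, the MTL formula $\mathit{Tape}_{\mathcal M}$ states the following.

- **T1.** There is a grid, and every event is labelled with its row number modulo 4.
- **T2.** Some events other than ticks are *tape events*. In each row they carry *phases* that spell a word of $(0\,1\dots m{-}1)^+$. Each block of $m$ tape events is a *cell* and holds one symbol.
- **T3.** Each tape event outside the last row has a *copy*, a tape event of the same phase exactly one unit later. No copy lies in the last cell of its row.
- **T4.** Row 0 holds the initial configuration. The cell containing the copy of a phase-0 event holds the symbol computed from that event's cell and its neighbours. The last cell of each later row holds the symbol computed from the last cell of the preceding row.
- **T5.** Row $t$ has $t+1$ cells for all $t\le B$, and a halting state occurs in some row $t\le T-B$.

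These conditions need only bookkeeping and $\mathsf U_{[1,1]}$. By T3, each row has at least one more cell than the preceding row. Call row $t$ *exact* if it has $t+1$ cells.

**Lemma 2.** *An extension of MTL is undecidable if, for some $m$ and $B$, it has a formula $\mathit{Test}$ with the following properties for every $\mathcal M$.*

1. *In each model of $\mathit{Tape}_{\mathcal M}\wedge \mathit{Test}$, the rows $0,\dots,T-B$ are exact.*
2. *Each model of $\mathit{Tape}_{\mathcal M}$ whose rows are all exact extends, by extra events and labels, to a model of $\mathit{Tape}_{\mathcal M}\wedge \mathit{Test}$.*

*Proof.* If two consecutive rows are exact, the copies fill, in order, all cells of the second except its last. So in a model of the conjunction, rows $0,\dots,T-B$ hold the successive configurations of $\mathcal M$, and $\mathcal M$ halts.

Conversely, suppose that $\mathcal M$ halts at step $T-B$. Choose $(T+1)m$ positions in $(0,1)$, and use the first $(t+1)m$ of them to write configuration $t$ in row $t$. All rows are exact, so property 2 applies. ∎

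### 3.2 Modalities That Are Not Tame

We use $h$ to detect the first row that is not exact. The difficulty is that further extra events, in later rows, might hide the error. We therefore use the last track at which stability fails.

**Lemma 3.** *If $h$ is not tame, then $\mathrm{MTL}[h]$ is undecidable.*

*Proof.* Suppose first that $h$ is not $n$-stable. Let $j$ be the largest index at which the required condition fails. By Lemma 1, $\mathrm F_i$ holds for all $j<i<N$.

*Choice of a pattern.* Choose $p\in S$ and a word $z$ as follows.

- If $j\ge n$, take $p,w$ with $p\,h(w)=p\neq p\,h_j(w)^\omega$, and put $z=(\bot w)^\omega$.
- If $j<n$, take $p,a,w$ with $p\,h(aw)=p$ and $p\,h_j(a)\ne p\,h(a)$, and put $z=(\bot a\bot w)^\omega$.

Here $\omega$ is the finite exponent fixed above. Write $z=b_0\dots b_{m-1}$ and $p_e=p\,h(b_0\dots b_{e-1})$. Since $p\,h(z)=p$, all indices may be read modulo $m$. Every cyclic shift of $z$ is an $\omega$-th power, so its image under each $h_i$ is idempotent. We use the encoding with this $m$ and with $B=N$.

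*The word seen by the automaton.* Let $g$ be such that the rows $g,\dots,g+N-1$ exist. Let $X_i$ be the set of positions of those tape events in row $g+i-1$ that lie outside its last $i-1$ cells.

A tape event contributes to $X_i$ exactly when at least $i$ events of phase $m-1$ occur at or after it in its row. By T3, at least $i+1$ such events then occur at or after its copy. Hence
$$X_1\subseteq X_2\subseteq\dots\subseteq X_N,$$
and the inclusions preserve phases. The phases on each $X_i$ spell a word of $(0\dots m{-}1)^+$. Moreover, $X_i=X_{i+1}$ if and only if row $g+i$ has exactly one more cell than row $g+i-1$.

Fix a shift $\theta\in\mathbb Z_m$. Let the argument $\varphi_{i,l}$ hold at a tape event of phase $e$ if its row is congruent to $g+i-1$ modulo 4, it lies outside the last $i-1$ cells, and $l\in b_{e+\theta}^i$. These arguments depend on $g$ only modulo 4.

Define a word $y$ indexed by $X_N$. A position of phase $e$ carries the column $\pi_{i-1}(b_{e+\theta})$, where $i$ is least such that the position belongs to $X_i$.

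Take an event $x$ at position $f$ of row $g+n-1$. Its track $i$ covers the end of row $g+i-2$, where the arguments of that track are false, and the part of row $g+i-1$ before $f$. So, up to blanks, $W(x)=W_{(0,1)}(x)$ is the prefix of $y$ before $f$. At the tick that opens row $g+n$, it is all of $y$.

*The test.* For all $g$ and $\theta$, the formula $\mathit{Test}$ requires the following.

- (i) At the tick $x$ that opens row $g+n$, we have $p_\theta\,h(W(x))=p_\theta$.
- (ii) At each event $x$ of row $g+n-1$ whose position is in $X_n$ and whose phase $e$ satisfies $b_{e+\theta}=\bot$, we have $p_\theta\,h(W(x))=p_{e+\theta}$.

With bookkeeping, this is a formula of $\mathrm{MTL}[h]$. If all rows are exact, then $X_1=X_N$ and $y=b_\theta b_{\theta+1}\cdots$ has length divisible by $m$. So both requirements hold.

*The test detects errors.* Suppose that $\mathit{Tape}_{\mathcal M}\wedge \mathit{Test}$ holds and that $t\le T-N$ is the first row that is not exact. By T5, $t>N$. Take $g=t-j$, so that
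$$X_1=\dots=X_j\subsetneq X_{j+1}.$$
Let $c$ be the first position in $X_{j+1}\setminus X_j$, let $e$ be its phase, and take $\theta=-e$.

Let $y_i$ be the restriction of $y$ to $X_i$. The *value* of $y_i$ at a position is $p_\theta$ times the image under $h$ of the prefix before that position. Its *final value* is $p_\theta h(y_i)$. An *$i$-gap* is a maximal nonempty interval of $X_{i+1}$ disjoint from $X_i$. Since the phases are cyclic on both sets, its length is a multiple of $m$.

We claim that, for $j<i\le N$, the word $y_i$ has final value $p_\theta$ and has the same value as $y$ at every position of $X_i$. For $i=N$ this is (i). Assume the claim for $i+1$, where $i>j$.

Let $G$ be an $i$-gap, and let $v$ be the value of $y_{i+1}$ at its first position. Let $y'$ be the cyclic shift of $y_{i+1}$ that starts there. Since $p_\theta h(y_{i+1})=p_\theta$, we have $v\,h(y')=v$. Both $\pi_i(y')$ and the word on $G$ are positive powers of $\pi_i(z')$, for the same cyclic shift $z'$ of $z$. So both have the idempotent image $h_i(z')$, and $\mathrm F_i$ gives $v\,h_i(z')=v$. Deleting the $i$-gaps therefore changes no remaining value, which proves the claim.

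Now consider $y_{j+1}$. All its positions before $c$ lie in $X_1$, so its value at $c$ is $p_{e+\theta}=p$. The $j$-gap that starts at $c$ spells a positive power of $\pi_j(z)$.

- Suppose $j\ge n$. The value after this gap is $p\,h_j(z)=p\,h_j(w)^\omega\ne p$. If a position follows the gap, it lies in $X_j=X_n$ and has phase $e$. As $b_0=\bot$, requirement (ii) says that the value there is $p$. If no position follows, then $e=\theta=0$ and the final value must be $p$.
- Suppose $j<n$. The third position of the gap lies in $X_{j+1}\subseteq X_n$, and $b_2=\bot$. The value there is $p\,h_j(a)$, whereas (ii) requires $p_2=p\,h(a)$.

Both cases are contradictory, so Lemma 2 applies.

*The mirror case.* Suppose that the mirror of $h$ is not $(n+1)$-stable. Keep the sets $X_i$, but evaluate the modality in row $g+n$, which is the row of $X_{n+1}$. Track $i$ now covers the part of row $g+i-1$ after $f$, and the beginning of row $g+i$, where its arguments are false. So the modality reads a suffix of $y$, and it reads all of $y$ at the tick that opens row $g+n$. Number the phases from the right and read all words from right to left. The argument above then applies to the mirror, with $n+1$ in place of $n$ in the case distinction and in (ii). ∎

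### 3.3 Counting Relations That Are Not Recognisable

**Lemma 4.** *If $R$ is not recognisable, then MTL extended by $\mathsf C^R_{(0,3)}$ is undecidable.*

*Proof.* For a coordinate $l$ and a vector $u$, let $\chi_u$ be the binary sequence with $\chi_u(e)=1$ if and only if $u+e\mathbf 1_l\in R$. The family $\{\chi_u\mid u\in\mathbb N^k\}$ is closed under the shift. If it were finite for every $l$, the shift would be ultimately periodic on each family, and $R$ would be recognisable. Fix $l$ for which it is infinite.

For every $e$, two sequences of the family differ for the first time exactly at index $e$. To see this, take two distinct sequences that agree below $e$, which exist by the pigeonhole principle. Then shift both until their first difference is at $e$.

Use the encoding with $m=B=1$. For $1\le t<T$, let $A$ be the set of tape events in row $t-1$. Let $A'$ be the set of tape events in row $t$ other than the last. Row $t+1$ may contain auxiliary events, other than ticks, with $2k$ fresh labels. The numbers of occurrences of these labels form two vectors $u$ and $u'$.

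Let $x$ be an event of $A$ or the tick that opens its row, and let $e$ be the number of events of $A$ after $x$. The window $(0,3)$ at $x$ contains these $e$ events and all auxiliary events of row $t+1$. It meets at most four consecutive rows, which T1 tells apart. So one instance of $\mathsf C^R_{(0,3)}$ evaluates $\chi_u(e)$ at $x$, and another evaluates $\chi_{u'}(e)$.

The formula $\mathit{Test}$ requires these two instances to agree at every event of $A$ and to disagree at the tick. This says that $\chi_u$ and $\chi_{u'}$ first differ at index $|A|$. The test makes the same requirement for $A'$, with the same $u$ and $u'$.

Hence $\mathit{Test}$ implies $|A|=|A'|$ for every $t$, so rows $0,\dots,T-1$ are exact. Conversely, if all rows are exact, suitable $u,u'$ exist for every $t$. Lemma 2 applies. ∎

## 4 Satisfiability Checking of Tame Logics

Let $\psi$ be a formula over a set of propositions that contains $\Sigma$ and a new proposition $\mathit{act}$. Events that satisfy $\mathit{act}$ are *action points*. The *oversampled projection* of a word deletes all other events and erases the propositions outside $\Sigma$.

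A formula $\varphi$ over $\Sigma$ is *equisatisfiable with $\psi$ modulo oversampled projection* if the models of $\varphi$ are exactly the projections of the models of $\psi$. This is the notion of [8, 11], except that we also allow added events before the first action point and after the last.

To eliminate a window modality, we guess a run on the superimposed word and copy it forward through all the rows concerned. MTL cannot prevent extra transitions from appearing in the copies. We show that, for a suitable automaton, they cannot make the guessed values wrong.

### Runs with Insertion Errors

A *list* is a linear ordering of $S$, and the *rank* of an element is its place in the list. For a list $O$ and $s\in S$, form the list $O\cdot s$ in three steps. Multiply every entry on the right by $s$, keep only the first occurrence of each result, and append the missing elements in some fixed order. The rank of $vs$ in $O\cdot s$ is then at most the rank of $v$ in $O$.

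**Lemma 5.** *Let $O_e=O_{e-1}\cdot s_e$ for $1\le e\le m$, and suppose that $O_m=O_0$. If $v(s_1\cdots s_m)^\omega=v$, then the rank of $vs_1\cdots s_e$ in $O_e$ does not depend on $e$. In particular, $vs_1\cdots s_m=v$.*

*Proof.* Go round the cycle of lists $\omega$ times. The rank never increases and ends at its starting value, so it is constant. The elements $v$ and $vs_1\cdots s_m$ then have the same rank in the same list, so they are equal. ∎

Let $h$ be $\kappa$-stable, where $1\le\kappa\le N$. Define a deterministic automaton $\mathcal D$ over $\Gamma$ with states $(s,O_\kappa,\dots,O_{N-1})$, where $s\in S$ and the $O_i$ are lists. On reading $a$, it replaces $s$ by $s\,h(a)$ and each $O_i$ by $O_i\cdot h_i(a)$. The initial state has $s=1$ and arbitrary fixed lists. We call $s$ the *value* of the state.

A *stack* consists of finite sets of positions $D_1\subseteq\dots\subseteq D_N$, together with a transition of $\mathcal D$ for each position in $D_N$. For every $i$, the transitions on $D_i$ must form a run from the initial state, and all $N$ runs must end in the same state.

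The *claimed letter* at a position $c$ is the letter $a$ read by its transition. The *actual letter* is $\pi_{i-1}(a)$, where $i$ is least with $c\in D_i$.

**Lemma 6.** *In a stack, let $c\in D_\kappa$. The actual word before $c$ is mapped by $h$ to the value of the source of the transition at $c$. The actual word up to and including $c$ is mapped to the value of its target.*

*Proof.* A *gap of level $i$* is a maximal nonempty interval of $D_N$ disjoint from $D_i$. The transitions on $D_i$ and on $D_N$ form runs with the same endpoints. Hence the transitions in each gap form a loop of $\mathcal D$.

*Claim.* Let a gap $G$ of level $i$, with $\kappa\le i<N$, have claimed word $y$ and actual word $\hat y$. If $v\,h_{i'}(y)=v$ for some $0\le i'\le i$, then $v\,h(\hat y)=v$.

We use downward induction on $i$. Condition $\mathrm F_i$, applied to the word $\pi_{i'}(y)$, gives $v\,h_i(y)^\omega=v$. Consider the sequence of elements $v\,h_i(y_0)$, as $y_0$ runs through the prefixes of $y$. By Lemma 5, this sequence has constant rank in the current list $O_i$, and it ends at $v$.

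The gap $G$ consists of positions in $D_{i+1}$ and of gaps of level $i+1$. There are no gaps of level $N$, which gives the base case.

- At a position in $D_{i+1}$, the actual letter is $\pi_i$ of the claimed letter. So the actual word makes the same step as our sequence.
- Let a gap of level $i+1$ have claimed word $y'$. The list $O_i$ is the same at its two ends. As the rank is constant, our sequence has the same element $v'$ at both ends. That is, $v'h_i(y')=v'$. By induction, $v'h(\hat y')=v'$.

Thus multiplying $v$ by the actual letters follows our sequence, apart from excursions within the smaller gaps, and ends at $v$. This proves the claim.

Now scan $D_N$ from left to right. It consists of gaps of level $\kappa$ and positions in $D_\kappa$. We show that, after each such piece, the image of the actual prefix equals the value of the current state. Let $v$ be this common value before a piece.

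For a gap with claimed word $y$, we have $v\,h(y)=v$, because the gap is a loop. The claim with $i'=0$ gives $v\,h(\hat y)=v$.

For a position $c\in D_\kappa$, let $a$ be the claimed letter. If $c\in D_1$, then $a$ is also the actual letter. Otherwise $c\in D_{j+1}\setminus D_j$ for some $j<\kappa$, so $c$ lies in a gap of level $j$. Rotating the loop in that gap gives a word $z$ with $v\,h(az)=v$. By $\mathrm P_j$, we have $v\,h_j(a)=v\,h(a)$, as required. ∎

### Elimination of Window Modalities

**Lemma 7.** *Given a formula $\varphi$ whose window morphisms are all tame, one can compute an MTL formula that is equisatisfiable with $\varphi$ modulo oversampled projection.*

*Proof.*

1) *Flattening.* For each subformula $\chi$ of $\varphi$, introduce a witness proposition $w_\chi$ that is false outside the action points. At action points, require the evident equivalences for atoms and Boolean connectives, and
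$$w_{\chi\mathsf U_I\chi'}\leftrightarrow(\mathit{act}\to w_\chi)\,\mathsf U_I\,w_{\chi'}.$$
Require that there is an action point and that the first one satisfies $w_\varphi$.

Impose a grid. For every radius $n$ occurring in $\varphi$, require that no action point lies in the first $n$ rows, in the last $n$ rows, or at the last tick.

It remains to define $w_\chi$ for each $\chi=\langle h,s\rangle_J(\bar\varphi)$, with the arguments replaced by their witnesses. We use fresh labels for each such $\chi$.

2) *Splitting the window.* For a row $r$, let $U_r$ be the word of columns obtained by superimposing rows, with track $i$ read from row $r+i-n-1$. Let $V_r$ be defined in the same way, with track $i$ read from row $r+i-n$. Both words are indexed by positions in $[0,1)$. If $x$ is at position $f$ of row $r$, then
$$W_J(x)=(\text{part of }U_r\text{ after }f)\cdot(\text{part of }V_r\text{ before }f).$$
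Position $f$ is included in the first factor when $0\in J$, and in the second when $1\in J$. The row of $x$ supplies track $n+1$ of $U_r$ and track $n$ of $V_r$.

3) *Formulae specifying the stacks.* Build $\mathcal D$ from $h$ with $\kappa=n$. Each event has *marks* $\mu_1,\dots,\mu_N$, each of which is either undefined or a transition of $\mathcal D$. Each row has states $q_1,\dots,q_N$ of $\mathcal D$, written on its opening tick. We require the following.

- **M1.** In each row and for each $i$, the defined marks $\mu_i$ form a run from the initial state to $q_i$.
- **M2.** Outside the last row and for $i<N$, an event with $\mu_i=\delta$ is followed exactly one unit later by an event with $\mu_{i+1}=\delta$. Also, $q_i$ equals the state $q_{i+1}$ of the next row.
- **M3.** At an action point all marks are defined. At any event where $\mu_i$ reads the letter $a$, the set $a^i$ lists exactly the arguments of track $i$ that are true there.

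These conditions need only bookkeeping and $\mathsf U_{[1,1]}$.

Let $x$ be an action point in row $r$. Let $D_i$ be the set of positions in row $r+i-n$ at which $\mu_i$ is defined. By M1 and M2, these sets form a stack.

By M3, the actual word of this stack is $V_r$, up to blanks. Indeed, at a position in $D_i$, track $i$ of $V_r$ agrees with the claimed letter. At a position outside $D_i$, row $r+i-n$ has no action point, so track $i$ is empty.

The position of $x$ belongs to $D_n$. By Lemma 6, the mark $\mu_n$ at $x$ therefore gives the image under $h$ of the second factor of $W_J(x)$.

For the first factor, use a second family of marks $\mu'_i$. Its automaton is built from the mirror of $h$ with $\kappa=n+1$, and its runs in M1 go from right to left. Conditions M2 and M3 are unchanged. The marks $\mu'_i$ in the rows $r+i-n-1$ form a stack for $U_r$. By Lemma 6, the mark $\mu'_{n+1}$ at $x$ gives the image of the first factor.

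4) *Marking the witness.* At each action point, require $w_\chi$ to hold exactly when the product of these two images is $s$. This is a propositional condition on the marks.

5) *Putting the formulae together.* Let $\psi$ be the conjunction of all these requirements. In a model of $\psi$, induction on subformulae shows that each $w_\chi$ gives the truth value of $\chi$ in the projection. So the projection satisfies $\varphi$.

Conversely, take a model of $\varphi$. Label its events with $\mathit{act}$ and with the true witnesses, and add a grid with enough empty rows at both ends. For each $\chi$ and each integer $r$, let $D$ be the set of positions of action points in the rows $r+1-n,\dots,r+n$. Rows outside the grid count as empty.

In each of these rows that exists, add events at the positions of $D$ where there are none yet. Take the true run of $\mathcal D$ on the columns of $V_r$ at the positions in $D$. Write it in the marks $\mu_i$ of row $r+i-n$, and let $q_i$ in that row be its last state. Do the same for $U_r$.

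Different values of $r$ use different marks in a given row. The added events satisfy no witness, so they change none of the superimposed words. The resulting finite word satisfies $\psi$ and projects to the given model. ∎

*Proof of Theorem 2.* Lemma 7 shows that 1 implies 2, uniformly in $\mathcal H$. Theorem 1 shows that 2 implies 3, and Lemma 3 shows that 3 implies 1. A formula uses only finitely many morphisms, so $\mathrm{MTL}[\mathcal T]$ is decidable. If any logic $\mathrm{MTL}[\mathcal H]$ is decidable, Lemma 3 gives $\mathcal H\subseteq\mathcal T$. ∎

*Proof of Theorem 3.* Lemma 4 gives one direction. Let $R$ be recognisable, with parameters $d$ and $p$. Membership in $R$ depends only on the counts up to threshold $d$ and modulo $p$, and these truncated counts form a finite monoid under addition. If $I$ is a single point, then $\mathsf C^R_I$ is definable in MTL. Otherwise, partition $I$ into unit intervals. Then $\mathsf C^R_I$ is a Boolean combination of window modalities that each depend on one future track. These are tame by Example (a), so Theorem 2 applies. ∎

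## 5 Discussion and Related Work

Hirshfeld and Rabinovich [4] sought an optimal decidable metric logic in continuous time. In that setting, Hunter [6] showed that counting makes MTL with past expressively complete for FO[<,+1], a logic that is undecidable. Over timed words, Ho et al. [5] proved that several decidable non-punctual logics have the same expressive power. The closest predecessors of our work are the decidability theorems of [7, 8, 9, 11], which treat particular logics whose modalities measure distances from a single reference point. Theorem 2 allows arbitrary bounded distance constraints and also proves the converse.

For a fixed finite set of tame morphisms, the translation in Lemma 7 is polynomial. Every decidable case with finitely many morphisms therefore has the same complexity as MTL. The authors of [11] raised the question of how powerful temporal projections are. For window logics, Theorem 2 shows that oversampling succeeds whenever satisfiability is decidable at all.

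Untimed MSO-definable modalities, including Since, can be added to $\mathrm{MTL}[\mathcal T]$, because bookkeeping removes them during flattening. The resulting logic contains MTL with non-punctual past [11]. Indeed, for non-punctual $I$, the formula $\varphi\,\mathsf S_I\,\psi$ says that $\varphi\,\mathsf S\,\psi$ holds now, that $\varphi\wedge(\varphi\,\mathsf S\,\psi)$ holds at all past events at distances below $I$, and, if $I$ is bounded, that $\psi$ holds at some past event with distance in $I$. The last two conditions are covered by Example (b).

Several ingredients come from earlier work.

- Encoding computations by punctual copying goes back to Alur and Henzinger [1], and the role of insertion errors in MTL was identified in [15].
- The superposition of unit intervals is from [14]. Flattening and oversampling are from [8, 11].
- Ordering runs by age goes back to McNaughton [12]. Lemma 5 is related to the theorem on idempotent stabilisers of Le Saëc, Pin and Weil [10], and a similar merging of runs appears in [9].
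- The first-difference argument in Lemma 4 is in the style of Morse and Hedlund [13]. Bès [3] proved the analogue of Theorem 3 for weak MSO, where set quantifiers may alternate freely. Undecidability of majority counting in LTL is shown in [2].

Our results concern strictly monotonic finite words, and they leave two questions open.

First, Lemma 3 uses the freedom to choose the initial and final states of an automaton, and to give each track its own arguments. We have not classified modalities for which these choices are fixed. Such a modality can be decidable even when the morphism that recognises it is not tame. The decidability half of Theorem 2, and all of Theorem 3, do not depend on this freedom.

Second, $\mathrm{MTL}[\mathcal T]$ has a decidable syntax, but that syntax is given by an algebraic test. We do not know whether, in the presence of untimed modalities, it is equivalent to the regular modalities of [9] together with past Pnueli modalities, or is strictly more expressive.
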